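\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\tA}{\widetilde A}
\newcommand{\U}{\mathrm U}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CT}{\mathcal T}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ot}{\otimes}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Cellularity by leading words]
{Cellularity of quantum $\fsl_2$ endomorphism algebras by leading words.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta_{\tA}(d)$ be the Weyl module of highest weight $d$ for quantum
$\fsl_2$ over a commutative ring $\tA$. Andersen, Lehrer and Zhang showed that
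if $[d]!$ is invertible, then the endomorphism algebra of
$\Delta_{\tA}(d)^{\ot r}$ is a cellular subalgebra of a Temperley--Lieb
algebra, with a basis labelled by planar diagrams. We give a short proof which
starts from the defining formulae of the quantum group and involves no
dimension count. The case $d=1$, which is integral Schur--Weyl duality, is
proved rather than quoted: the identity $\qb{-1}{n}=(-1)^n$ forces the leading
word of an invariant tensor to be a Dyck word, over every ring. Only the
quantum binomial coefficients $\qb dk$ need be invertible.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Notation}
Put $A=\Z[q^{\pm\frac12}]$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. For
$\lambda\in\Z$ and $n\geq0$ put
$\qb\lambda n=[\lambda][\lambda-1]\cdots[\lambda-n+1]/[n]!\in A$.
Lusztig's form $\U_A$ of $\U_q(\fsl_2)$ is generated by $K^{\pm1}$ and the
divided powers $E^{(n)},F^{(n)}$. It acts on tensor products through
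\[
E\mapsto E\ot1+K\ot E,\qquad F\mapsto F\ot K^{-1}+1\ot F,\qquad
K\mapsto K\ot K.
\]
The Weyl module $\Delta_A(d)$ is the $\U_A$-module generated by a highest
weight vector $v_d$ in the simple $\U_q(\fsl_2)$-module of highest weight $d$.
It has basis $F^{(k)}v_d$, $0\leq k\leq d$.

Throughout, $\tA$ is a commutative $A$-algebra. Extension of scalars gives
$\U=\U_{\tA}$ and $\Delta_{\tA}(d)$, the latter graded by weight. We write
$V=\Delta_{\tA}(1)$ and $E_r(d,\tA)=\End_\U(\Delta_{\tA}(d)^{\ot r})$.

A \emph{diagram} $m\to n$ is a crossingless matching of $m$ lower and $n$
upper nodes on a rectangle. The composite $DD'$ has $D$ above $D'$, the product
$D\ot D'$ is juxtaposition, and $D^*$ is $D$ turned upside down by reflection.
Diagrams form a basis of the morphisms of the $\tA$-linear category
$\CT(\delta)$, in which a closed loop has the value $\delta$. The
Temperley--Lieb algebra $\TL_N(\tA)$ is the endomorphism algebra of $N$ in
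$\CT([2])$. Let $L(D)$ be the set of $i$ such that $D$ joins the upper nodes
$i$ and $i+1$, and let $R(D)=L(D^*)$.

\subsection{The main result}
We shall prove the following form of \cite[Theorem 1.1]{ALZ}.

\begin{thm}\label{thm:main}
Let $d,r\geq1$, and suppose that $\qb dk$ is invertible in $\tA$ for
$0\leq k\leq d$; this is so whenever $[d]!$ is invertible. Then there is an
idempotent $p\in\TL_{rd}(\tA)$ such that
\[
E_r(d,\tA)\cong p\,\TL_{rd}(\tA)\,p .
\]
This subalgebra is cellular, and has a cellular basis consisting of the
elements $pDp$, where $D$ runs over the diagrams $rd\to rd$ with
$L(D),R(D)\subseteq\{d,2d,\dots,(r-1)d\}$.
\end{thm}

The proof in \cite{ALZ} imports the case $d=1$, relying on the integral
Schur--Weyl duality of Du, Parshall and Scott \cite{DPS} and on a description
of the kernel of the Hecke algebra action. It obtains $p$ from the Hecke
algebra, and proves linear independence by matching a recursion for diagrams
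with the Clebsch--Gordan rule. There are also general cellularity theorems,
due to Westbury \cite{W} using canonical bases, and to Andersen, Stroppel and
Tubbenhauer \cite{AST} using tilting modules over a field.

Closest to the present treatment is the diagrammatic one. For generic $q$ the
diagrams of Theorem \ref{thm:main} occur in the work of Frenkel and Khovanov
\cite{FK}. Flores and Peltola \cite{FP1,FP2} study $p\,\TL_{rd}\,p$ over
$\mathbb C$, prove it cellular, and identify it with the commutant in the
generic case. Spencer \cite{S} treats mixed characteristic, using the result
of K\"onig and Xi \cite[Proposition 4.3]{KX} on truncating a cellular algebra
by an idempotent. The binomial condition is Webster's criterion for the
existence of the Jones--Wenzl idempotent \cite[Appendix]{EL}. To pass from
diagrams to $\U$-modules over an arbitrary ring one still needs the integral
case $d=1$, for which see also \cite{E,DG}.

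The main simplification here is Lemma \ref{lem:dyck}, which settles that case
in a paragraph. The noncrossing basis of invariants goes back to \cite{RTW},
and leading terms are a familiar way to prove its \emph{independence}
(see e.g.\ \cite[Lemma 3.6]{Le}). We show that they also prove that it
\emph{spans}, over any ring. We have not found this argument in the
literature, although its first step, extracting a primitive vector from a
primitive tensor, is standard. The formula behind Lemma \ref{lem:dyck} also
splits off $\Delta_{\tA}(d)$ (Lemma \ref{lem:split}). Sections \ref{s:end} and
\ref{s:proof} are a condensed form of known manipulations with Jones--Wenzl
idempotents (cf.\ \cite{KL,FP1,S} and \cite[\S2.3]{EL}), and the cell datum is
that of \cite{ALZ}.

Apart from the definitions above, the proof uses only the formulae
\eqref{eq:cop} and \eqref{eq:comm} and the presentations (T1) and (T2) stated
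below. It needs no Hecke algebras, tilting modules, vanishing theorems,
canonical bases or Clebsch--Gordan rule.

\section{The case $d=1$.}

Until \S\ref{ss:proj} the ring $\tA$ is arbitrary. The following identities
\cite[3.1.5, 3.1.9]{Lu} hold in tensor powers of $V$ over $A$, and hence over
$\tA$. In the second, $y$ has weight $\lambda$.
\begin{align}
E^{(n)}(x\ot x')&=\sum_{j=0}^n q^{j(n-j)}E^{(n-j)}K^jx\ot E^{(j)}x',
\label{eq:cop}\\
E^{(n)}F^{(n)}y&=\sum_{j=0}^n\qb\lambda j F^{(n-j)}E^{(n-j)}y .
\label{eq:comm}
\end{align}
Call a weight vector \emph{primitive} if it is killed by $E^{(n)}$ for all
$n\geq1$. Then \eqref{eq:comm} gives
\begin{equation}\label{eq:key}
E^{(n)}F^{(n)}y=\qb\lambda n y\qquad
\text{for $y$ primitive of weight $\lambda$.}
\end{equation}

\subsection{Temperley--Lieb action}
We recall two standard descriptions of diagrams by generators and relations.
For the first see \cite{FK} or \cite[\S2.1]{EL}; for the second see \cite{Ka}
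or \cite[\S\S2--3]{DG}.
\begin{enumerate}
\item[(T1)] The monoidal category $\CT(\delta)$ is generated by
$\cup:0\to2$ and $\cap:2\to0$, with defining relations $\cap\cup=\delta$ and
$(\cap\ot1)(1\ot\cup)=1=(1\ot\cap)(\cup\ot1)$.
\item[(T2)] The endomorphism algebra of $N$ in $\CT(\delta)$ is generated by
the diagrams $f_i=1_{i-1}\ot\cup\cap\ot1_{N-i-1}$, with defining relations
$f_i^2=\delta f_i$, $f_if_{i\pm1}f_i=f_i$, and $f_if_j=f_jf_i$ for $|i-j|>1$.
Every diagram $N\to N$ is a product of the $f_i$ in which no loop is formed.
\end{enumerate}

Let $v_+$ be the generator of $V$ and $v_-=Fv_+$. We identify the basis tensors
of $V^{\ot m}$ with the \emph{words} of length $m$ in the letters $+$ and $-$.
The weight of a word is the sum of its signs. Define a vector
$c\in V^{\ot2}$ and a form $e:V^{\ot2}\to\tA$ by
\begin{gather*}
c=(+-)-q\,(-+),\\
e(+-)=-q^{-1},\qquad e(-+)=1,\qquad e(++)=e(--)=0 .
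\end{gather*}
We have $Ec=Fc=0$, and $e$ kills $F(++)=E(--)=(+-)+q^{-1}(-+)$. So the maps
$1\mapsto c$ and $e$ are $\U_A$-linear when $\tA=A$, and therefore $\U$-linear
in general. Their coefficient matrices
$\left(\begin{smallmatrix}0&1\\-q&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&-q^{-1}\\1&0\end{smallmatrix}\right)$ are mutually
inverse, and $e(c)=-[2]$. By (T1) they define a monoidal functor $\Phi$ from
$\CT(-[2])$ to $\U$-modules, with $\Phi(m)=V^{\ot m}$.

\subsection{Leading words}
Order the words of a given length by comparing them at the \emph{last} place
where they differ, the word with $-$ in that place being the greater. For
$j\geq1$ the operator $E^{(j)}$ changes $j$ minus signs into plus signs, so it
takes a word to a combination of smaller words. The \emph{leading word} of a
nonzero tensor is the greatest word having a nonzero coefficient in it.

A \emph{Dyck word} is a word of weight $0$ with no prefix of negative weight.
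A tensor is \emph{invariant} if it is killed by $E^{(n)}$ and $F^{(n)}$ for all
$n\geq1$.

\begin{lem}\label{lem:dyck}
The leading word $w$ of a nonzero invariant $x\in V^{\ot m}$ is a Dyck word.
\end{lem}

\begin{proof}
Each weight component of $x$ is invariant, so we may assume that $x$ is a
weight vector. Cut $w$ at any place, say $w=ab$, and group the terms of $x$ by
their endings:
\[
x=y\ot b+\sum_{b'<b}y_{b'}\ot b'.
\]
The vector $y$ contains the word $a$, so it is nonzero and has the weight of
$a$. By \eqref{eq:cop}, the part of $E^{(n)}x$ ending in $b$ is
$E^{(n)}y\ot b$. Hence $y$ is primitive. If $a$ had weight $-1$, then
\eqref{eq:key} would give
\[
E^{(n)}F^{(n)}y=\qb{-1}{n}y=(-1)^ny\neq0\qquad\text{for all }n,
\]
whereas $F^{(n)}y=0$ for $n>m$. So no prefix has weight $-1$. As the weights of
successive prefixes start at $0$ and move by $\pm1$, none is negative. In
particular the weight $\lambda$ of $x$ is at least $0$. Finally
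$E^{(\lambda)}F^{(\lambda)}x=x\neq0$ by \eqref{eq:key}, so $\lambda=0$ because
$x$ is invariant.
\end{proof}

\begin{cor}\label{cor:inv}
The vectors $x_D=\Phi(D)(1)$, for diagrams $D:0\to m$, form a basis of the
invariants in $V^{\ot m}$.
\end{cor}

\begin{proof}
Let $w(D)$ be the word with $+$ at the left end and $-$ at the right end of
each arc of $D$. Then $D\mapsto w(D)$ is the usual bijection from these
diagrams to Dyck words. The invariant $x_D$ consists of one copy of $c$ for
each arc, so it contains $w(D)$ with coefficient $1$. Each of its other words
comes from $w(D)$ by exchanging the two signs on some arcs, and is smaller,
since the last place changed is a right end. Thus the $x_D$ have distinct
leading words with coefficient $1$, and are independent. By Lemma
\ref{lem:dyck}, the leading term of any nonzero invariant can be cancelled by
subtracting a multiple of some $x_D$. Induction on the leading word shows that
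the $x_D$ span.
\end{proof}

\begin{prop}\label{prop:sw}
There is an algebra isomorphism $\TL_N(\tA)\cong\End_\U(V^{\ot N})$ under which
each diagram $D$ acts as $\pm\Phi(D)$.
\end{prop}

\begin{proof}
Let $G:0\to2N$ be the diagram with $N$ nested arcs. Then
$x_G=\sum_w u_w\,w\ot\bar w$, where $w$ runs over the words of length $N$, each
$u_w$ is a unit, and $\bar w$ is $w$ read backwards with all signs changed.
Hence $\phi\mapsto(\phi\ot1)x_G$ is an injection of $\End_\U(V^{\ot N})$ into
the invariants of $V^{\ot2N}$. It sends $\Phi(D)$ to $x_{D'}$, where
$D'=(D\ot1_N)G$ is $D$ with its lower nodes swung round to the top. Since
$D\mapsto D'$ is a bijection onto the diagrams $0\to2N$, Corollary
\ref{cor:inv} shows that the $\Phi(D)$ form a basis of $\End_\U(V^{\ot N})$.

It remains to change the sign of the loop. By (T2), $f_i\mapsto-f_i$ is an
isomorphism from $\TL_N(\tA)$ to the endomorphism algebra of $N$ in
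$\CT(-[2])$, and takes each diagram to itself up to sign. Compose it with
$\Phi$.
\end{proof}

From now on we identify these two algebras.

\subsection{Projection to $\Delta_{\tA}(d)$}\label{ss:proj}
For the rest of the paper, assume that all the $\qb dk$ are invertible in
$\tA$. The word $v=(+\cdots+)$ is a highest weight vector of weight $d$, so
$v_d\mapsto v$ defines a homomorphism $\iota:\Delta_{\tA}(d)\to V^{\ot d}$,
first over $A$ and then by extension of scalars. Consider also the graded
$\U$-submodule
\[
J=\sum_{i=1}^{d-1}V^{\ot(i-1)}\ot c\ot V^{\ot(d-i-1)}\subseteq V^{\ot d}.
\]

\begin{lem}\label{lem:split}
The map $\iota$ is injective, and $V^{\ot d}=\iota(\Delta_{\tA}(d))\oplus J$.
\end{lem}

\begin{proof}
In $Q=V^{\ot d}/J$, exchanging two adjacent unequal letters multiplies a word
by $q^{\pm1}$. So each weight space $Q_{d-2k}$, $0\leq k\leq d$, is a cyclic
$\tA$-module. Moreover $Q_d$ is free on $v$, since $J$ has no component of
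weight $d$. By \eqref{eq:key}, the map $E^{(k)}:Q_{d-2k}\to Q_d$ sends
$F^{(k)}v$ to the generator $\qb dk v$. A surjection from a cyclic module onto
$\tA$ is bijective, so $Q_{d-2k}$ is free on $F^{(k)}v$. Hence the composite
$\Delta_{\tA}(d)\to V^{\ot d}\to Q$ is an isomorphism, as required.
\end{proof}

Let $p_d\in\TL_d(\tA)$ be the projection onto the first summand along $J$.

\section{Endomorphisms of $\Delta_{\tA}(d)^{\ot r}$.}\label{s:end}

\subsection{Identification of $E_r(d,\tA)$}
Put $N=rd$ and $p=p_d^{\ot r}\in\TL_N(\tA)$. This idempotent projects
$V^{\ot N}$ onto a summand isomorphic to $\Delta_{\tA}(d)^{\ot r}$, so that
\begin{equation}\label{eq:corner}
E_r(d,\tA)\cong p\,\End_\U(V^{\ot N})\,p=p\,\TL_N(\tA)\,p .
\end{equation}

\subsection{Diagrams and the idempotent}
Put $B=\{d,2d,\dots,(r-1)d\}$. Thus, for $1\leq i<N$, we have $i\notin B$
precisely when $i$ and $i+1$ lie in the same one of the $r$ consecutive blocks
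of $d$ nodes. Let $I\subseteq\TL_N(\tA)$ be the span of the diagrams with
$L(D)\not\subseteq B$. An arc joining two upper nodes of $D$ persists in $DD'$,
so $I$ is a right ideal. Its reflection $I^*$ is the left ideal spanned by the
diagrams with $R(D)\not\subseteq B$.

\begin{lem}\label{lem:p}
We have $pI=0$, $\;1-p\in I\cap I^*$, and $p^*=p$.
\end{lem}

\begin{proof}
If $i\in L(D)\setminus B$, then the image of $D$ lies in
$V^{\ot(i-1)}\ot c\ot V^{\ot(N-i-1)}$, with $c$ inside a single block. Since
$p_dJ=0$, we get $pD=0$.

A diagram $D:d\to d$ other than the identity has an arc joining two upper
nodes and an arc joining two lower nodes. Taking innermost ones, we see that
$L(D)$ and $R(D)$ are nonempty. In particular $Dv=0$, because $e(++)=0$. But
$p_dv=v$, so the identity has coefficient $1$ in $p_d$. Therefore $1-p$ is a
combination of diagrams $D_1\ot\cdots\ot D_r$, with $D_j:d\to d$ and at least
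one $D_j$ different from the identity. Each of these lies in $I\cap I^*$.

It follows that $1-p^*\in I$, and so $p(1-p^*)=0$. Thus $p=pp^*$, which is
fixed by $^*$.
\end{proof}

\section{Proof of the main theorem.}\label{s:proof}

\subsection{A key lemma}
Call a diagram $D:N\to N$ \emph{admissible} if $L(D),R(D)\subseteq B$. The
remaining diagrams form a basis of $I+I^*$.

\begin{lem}\label{lem:basis}
The elements $pDp$ with $D$ admissible form a basis of $p\,\TL_N(\tA)\,p$, and
$pDp=0$ for every other diagram $D$.
\end{lem}

\begin{proof}
We must show that the surjection $x\mapsto pxp$ from $\TL_N(\tA)$ has kernel
$I+I^*$. By Lemma \ref{lem:p}, $pI=0$ and $I^*p=(pI)^*=0$. Conversely, if
$pxp=0$ then
\[
x=(1-p)x+px(1-p)\in I+I^*.\qedhere
\]
\end{proof}

\subsection{Cellular structure}
According to \cite[Definition 1.1]{GL}, a cellular basis is a basis
$\{C^t_{S,T}\mid t\in\Lambda,\ S,T\in M(t)\}$, with $\Lambda$ a poset and each
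$M(t)$ finite, having two properties. First, $C^t_{S,T}\mapsto C^t_{T,S}$
extends linearly to an anti-involution. Second, for each $a$ in the algebra,
\begin{equation}\label{eq:cell}
aC^t_{S,T}\equiv\sum_{S'\in M(t)}r_a(S',S)\,C^t_{S',T}
\end{equation}
modulo the span of the basis elements with upper index less than $t$, where
the scalars $r_a(S',S)$ do not depend on $T$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of \eqref{eq:corner} and Lemma \ref{lem:basis}, only cellularity
remains. We work in $\CT([2])$. A diagram $t\to N$ is \emph{monic} if it has
$t$ through arcs, that is, arcs from bottom to top. Let $M(t)$ be the set of
monic $S:t\to N$ with $L(S)\subseteq B$, and let $\Lambda$ be the set of $t$
with $M(t)\neq\emptyset$, in its usual order. Every diagram $D:N\to N$ with $t$
through arcs is uniquely $ST^*$ with $S,T:t\to N$ monic, and then $L(D)=L(S)$
and $R(D)=L(T)$. So the basis of Lemma \ref{lem:basis} consists of the elements
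\[
C^t_{S,T}=pST^*p\qquad(t\in\Lambda,\ S,T\in M(t)).
\]
Since $p^*=p$, the anti-involution $^*$ exchanges $C^t_{S,T}$ and $C^t_{T,S}$.

Given $a\in p\,\TL_N(\tA)\,p$, expand $aS=\sum_{S'}r_a(S',S)S'$ over all
diagrams $S':t\to N$. As $ap=pa$, we obtain
\[
aC^t_{S,T}=p(aS)T^*p=\sum_{S'}r_a(S',S)\,pS'T^*p .
\]
If $S'$ is not monic, then $S'T^*$ has fewer than $t$ through arcs, so by
Lemma \ref{lem:basis} its term is a multiple of a basis element of lower index,
or zero. If $S'$ is monic but not in $M(t)$, its term is zero by the same
lemma. The other terms give \eqref{eq:cell}.
\end{proof}

\section{Specialisation.}

The proof works over $\tA$ itself, so compatibility with change of rings comes
at no further cost.

\begin{cor}
Let $\tA$ be as in Theorem \ref{thm:main}, and let $k$ be any commutative
$\tA$-algebra. Then the natural map $k\ot_{\tA}E_r(d,\tA)\to E_r(d,k)$ is an
isomorphism.
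\end{cor}

\begin{proof}
The action of diagrams and the decomposition in Lemma \ref{lem:split} commute
with extension of scalars. Hence so does $p$, and the map takes the basis of
Theorem \ref{thm:main} over $\tA$ to the corresponding basis over $k$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The binomial hypothesis is strictly weaker than invertibility of $[d]!$.
For example, it holds when $\tA=\mathbb F_2$, $q=1$ and $d=3$.
\item The blocks need not have equal size. If each of $d_1,\dots,d_r$ satisfies
the binomial hypothesis, the same proof applies to
$\Delta_{\tA}(d_1)\ot\cdots\ot\Delta_{\tA}(d_r)$, with
$p=p_{d_1}\ot\cdots\ot p_{d_r}$ and $B=\{d_1+\cdots+d_j\mid 1\leq j<r\}$.
\end{enumerate}
\end{rem}

\begin{thebibliography}{RTW}

\bibitem[ALZ]{ALZ} H.H. Andersen, G.I. Lehrer and R.B. Zhang,
\emph{Cellularity of certain quantum endomorphism algebras},
Pacific J. Math. \textbf{279} (2015), 11--35. References are to the version of
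March 2013, arXiv:1303.0984.

\bibitem[AST]{AST} H.H. Andersen, C. Stroppel and D. Tubbenhauer,
\emph{Cellular structures using $\mathbf U_q$-tilting modules},
Pacific J. Math. \textbf{292} (2018), 21--59.

\bibitem[DG]{DG} S. Doty and A. Giaquinto,
\emph{Origins of the Temperley--Lieb algebra: early history},
arXiv:2307.11929.

\bibitem[DPS]{DPS} J. Du, B. Parshall and L. Scott,
\emph{Quantum Weyl reciprocity and tilting modules},
Comm. Math. Phys. \textbf{195} (1998), 321--352.

\bibitem[E]{E} B. Elias, \emph{Light ladders and clasp conjectures},
arXiv:1510.06840.

\bibitem[EL]{EL} B. Elias and N. Libedinsky,
\emph{Indecomposable Soergel bimodules for universal Coxeter groups}, with an
appendix by B. Webster, Trans. Amer. Math. Soc. \textbf{369} (2017),
3883--3910; arXiv:1401.2467.

\bibitem[FK]{FK} I.B. Frenkel and M.G. Khovanov,
\emph{Canonical bases in tensor products and graphical calculus for
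$U_q(\fsl_2)$}, Duke Math. J. \textbf{87} (1997), 409--480.

\bibitem[FP1]{FP1} S.M. Flores and E. Peltola,
\emph{Generators, projectors, and the Jones--Wenzl algebra},
arXiv:1811.12364.

\bibitem[FP2]{FP2} S.M. Flores and E. Peltola,
\emph{Higher-spin quantum and classical Schur--Weyl duality for $\fsl_2$},
arXiv:2008.06038.

\bibitem[GL]{GL} J.J. Graham and G.I. Lehrer, \emph{Cellular algebras},
Invent. Math. \textbf{123} (1996), 1--34.

\bibitem[Ka]{Ka} L.H. Kauffman, \emph{An invariant of regular isotopy},
Trans. Amer. Math. Soc. \textbf{318} (1990), 417--471.

\bibitem[KL]{KL} L.H. Kauffman and S. Lins,
\emph{Temperley--Lieb recoupling theory and invariants of $3$-manifolds},
Ann. of Math. Stud. \textbf{134}, Princeton University Press, 1994.

\bibitem[KX]{KX} S. K\"onig and C. Xi,
\emph{On the structure of cellular algebras}, in: Algebras and modules II,
CMS Conf. Proc. \textbf{24}, Amer. Math. Soc., 1998, 365--386.

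\bibitem[Le]{Le} F. Lehner,
\emph{A noncrossing basis for noncommutative invariants of
$SL(2,\mathbb C)$}, arXiv:0905.1860.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups},
Progr. Math. \textbf{110}, Birkh\"auser, 1993.

\bibitem[RTW]{RTW} G. Rumer, E. Teller and H. Weyl,
\emph{Eine f\"ur die Valenztheorie geeignete Basis der bin\"aren
Vektorinvarianten}, Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl. (1932),
499--504.

\bibitem[S]{S} R.A. Spencer,
\emph{Modular valenced Temperley--Lieb algebras}, arXiv:2108.10011.

\bibitem[W]{W} B.W. Westbury,
\emph{Invariant tensors and cellular categories}, arXiv:0806.4045.

\end{thebibliography}

\end{document}
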